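\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cof}{\operatorname{cof}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Attractors for von Karman plates with nonlinear damping in a boundary
collar: a short proof of existence, smoothness and finite dimensionality}
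\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Geredeli, Lasiecka and Webster proved that a von Karman plate without
rotational inertia, with nonlinear friction effective only near the boundary,
has a compact attractor, which is smooth and finite dimensional when the
friction is nondegenerate. We give a short proof of these results for clamped,
hinged and free boundary conditions. A single multiplier recovers the energy
from the collar. The critical source is handled through the symmetry of its
derivative: once this derivative is frozen on a short time interval, it
contributes only the time derivative of a lower order term. No decomposition of
the von Karman bracket, no bracket estimates of fractional order and no backward
smoothness of trajectories are needed.
\vskip.3cm
\noindent Key terms: von Karman plates, global attractors, localized damping,
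nonlinear damping, quasistability
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of a von Karman plate whose nonlinear
friction is bounded from below only in a thin layer along the boundary. It was
shown in \cite{GLW} that (a) solutions of finite energy are attracted by a
compact set, and (b) this set is smooth and has finite fractal dimension.

Our purpose is to prove (a) and (b) by simpler means. Once the energy is known
to be coercive, we use just one property of the von Karman nonlinearity: it is a
\emph{gradient} which maps $H^2$ smoothly into $L_2$.

\subsection{Model and Energies}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$, outer
normal $\nu$ and tangent $\tau=(-\nu_2,\nu_1)$. The displacement $u$ solves
\begin{equation}\label{plate}
u_{tt}+\Delta^2u+d(\mathbf{x})g(u_t)=f(u)\equiv[v(u)+F_0,u]+p
\quad\text{in }\Omega\times(0,\infty).
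\end{equation}
Here $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$, and the Airy stress
function is $v(u)=v(u,u)$, where
\[
\Delta^2v(u,w)=-[u,w],\qquad v(u,w)\in H_0^2(\Omega).
\]
The loads are $p\in L_2(\Omega)$ and $F_0\in H^\theta(\Omega)\cap
H_0^1(\Omega)$ with $\theta>3$. The coefficient $d\in L_\infty(\Omega)$ is
nonnegative, and $g$ is continuous and strictly increasing with $g(0)=0$. We
impose one of three boundary conditions, each with its space $V$ of
displacements.
\begin{enumerate}
\item Clamped, \textbf{(C)}: $u=\partial_\nu u=0$ on $\Gamma$, and
$V=H_0^2(\Omega)$.
\item Hinged, \textbf{(H)}: $u=\Delta u=0$ on $\Gamma$, and
$V=(H^2\cap H_0^1)(\Omega)$.
\item Free, \textbf{(F)}: $\Gamma$ is the disjoint union of closed sets
$\Gamma_0$ (possibly empty) and $\Gamma_1$. The plate is clamped on $\Gamma_0$,
and on $\Gamma_1$
\[
\Delta u+(1-\mu)B_1u=0,\qquad
\partial_\nu\Delta u+(1-\mu)B_2u=\mu_1u+\beta u^3,
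\]
where $0<\mu<1$, $\mu_1,\beta\ge0$ and
\[
B_1u=2\nu_1\nu_2u_{xy}-\nu_1^2u_{yy}-\nu_2^2u_{xx},\qquad
B_2u=\partial_\tau\big((\nu_1^2-\nu_2^2)u_{xy}+\nu_1\nu_2(u_{yy}-u_{xx})\big).
\]
Here $V=\{u\in H^2(\Omega):u=\partial_\nu u=0\text{ on }\Gamma_0\}$, and it is
understood that
\begin{equation}\label{conv}
\text{(i)}\ \ \Gamma_0\neq\emptyset\ \text{ or }\ \mu_1+\beta>0,\qquad\qquad
\text{(ii)}\ \ \partial_\nu F_0=0\ \text{ on }\Gamma_1 .
\end{equation}
Both conditions are implicit in \cite{GLW}; see Remark \ref{r:conv}.
\end{enumerate}

\noindent\textbf{Notation:} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
product and norm of $L_2(\Omega)$, and $\|\cdot\|_s$ for the norm of
$H^s(\Omega)$. In cases (C) and (H) we put $\mu=1$ and $\mu_1=\beta=0$. For
$2\times2$ matrices let
$\langle X,X'\rangle=\mu\operatorname{tr}X\operatorname{tr}X'
+(1-\mu)\sum_{i,j}X_{ij}X'_{ij}$, and set
\[
a(u,\phi)=\int_\Omega\langle\nabla^2u,\nabla^2\phi\rangle+\mu_1\int_\Gamma u\phi .
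\]
The Poincar\'e inequality, \eqref{conv}(i) and the $H^2$ estimate for the
Dirichlet Laplacian give, for $u\in V$ and in all three cases,
\begin{equation}\label{coerc}
\|\nabla^2u\|^2\le C\int_\Omega\langle\nabla^2u,\nabla^2u\rangle,\qquad
\|u\|_2^2\le C\Big(1+a(u,u)+\beta\int_\Gamma u^4\Big).
\end{equation}
The phase space is $\cH=V\times L_2(\Omega)$, with the equivalent norm
$|(u_0,u_1)|^2=\frac12\big(a(u_0,u_0)+\|u_0\|^2+\|u_1\|^2\big)$. By Green's
formula \cite{Lag} the three problems share the variational form
\begin{equation}\label{var}
(u_{tt},\phi)+a(u,\phi)+\beta\int_\Gamma u^3\phi+(dg(u_t),\phi)=(f(u),\phi),
\qquad\phi\in V.
\end{equation}
The energy is
\[
\cE(u,u_t)=\frac12\|u_t\|^2+\frac12a(u,u)+\frac\beta4\int_\Gamma u^4+\Pi(u),
\qquad
\Pi(u)=\frac14\|\Delta v(u)\|^2-\frac12([F_0,u],u)-(p,u).
\]
It is continuous on $\cH$ and bounded on bounded sets.

\begin{lemma}\label{l:energy}
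For $u,\phi\in V$ we have $\Pi'(u)\phi=-(f(u),\phi)$. The energy is bounded from
below, the sets $\cW_\kappa=\{\cE\le\kappa\}$ are bounded in $\cH$, and so is
the set $\mathscr N$ of equilibria.
\end{lemma}

\begin{proof}
Let $F$ be $F_0$ or an element of $H_0^2(\Omega)$, so that $F=0$ and
$\phi\nabla F=0$ on $\Gamma$. Then
\begin{equation}\label{sym}
([F,u],\phi)=([u,\phi],F).
\end{equation}
Indeed, for smooth $u$ we have $[u,w]=\dv(\cof(\nabla^2u)\nabla w)$, so both
sides equal $-(\cof(\nabla^2u)\nabla F,\nabla\phi)$; the general case follows by
density. Hence
\[
\Pi'(u)\phi=(\Delta v(u,\phi),\Delta v(u))-([u,\phi],F_0)-(p,\phi)
=-([u,\phi],v(u)+F_0)-(p,\phi)=-(f(u),\phi).
\]
Since $F_0$ is continuous and vanishes on $\Gamma$, there is
$F_\epsilon\in C_0^\infty(\Omega)$ with $\sup|F_0-F_\epsilon|\le\epsilon$. By
\eqref{sym},
\[
|([F_0,u],u)|=|([u,u],F_0-F_\epsilon)-(\Delta v(u),\Delta F_\epsilon)|
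\le C\epsilon\|u\|_2^2+C_\epsilon\|\Delta v(u)\| .
\]
Put $Q=a(u,u)+\beta\int_\Gamma u^4+\|\Delta v(u)\|^2$. Taking $\epsilon$ small
and using \eqref{coerc}, we get $|([F_0,u],u)|+|(p,u)|\le\frac18Q+C$. Therefore
$\cE\ge\frac12\|u_t\|^2+\frac18Q-C$. For an equilibrium, \eqref{var} with
$\phi=u$ gives $Q\le\frac18Q+C$. In view of \eqref{coerc} this proves the lemma.
\end{proof}

\subsection{Motivation and Literature}

From the theory of von Karman equations we take only the two results which
define the dynamical system.

\begin{theorem}[{\cite{FHLT}, \cite[Chapters 1 and 4]{CL10}}]\label{t:wp}
\emph{(a)} $\|v(u,w)\|_{W^{2,\infty}(\Omega)}\le C\|u\|_2\|w\|_2$ for
$u,w\in H^2(\Omega)$.

\emph{(b)} Let $g$ grow at most polynomially. The generalized solutions of
\eqref{plate} with (C), (H) or (F) form a semiflow
$S_t(u_0,u_1)=(u(t),u_t(t))$ on $\cH$, and the solution depends continuously in
$C([0,T];\cH)$ on its data. It satisfies \eqref{var} in the sense of
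distributions in $t$, and
\begin{equation}\label{ident}
\cE(S_tU)+\int_0^tD_u=\cE(U),\qquad D_u\equiv(dg(u_t),u_t)\ge0 .
\end{equation}
For a dense set of data the solution is \emph{strong}, that is,
$(u,u_t,u_{tt})\in L_\infty(0,T;H^4(\Omega)\times V\times L_2(\Omega))$ for
every $T$.
\end{theorem}

\begin{remark}\label{r:conv}
If \eqref{conv}(i) fails and $F_0=p=0$, then all constants are equilibria and
there is no global attractor. (The lower bound for the energy in \cite{GLW} is
stated for $\beta>0$.) Condition \eqref{conv}(ii) is forced by the identity
\eqref{ident}, on which \cite{GLW} rests. Indeed, \eqref{ident} holds for all
strong solutions only if
\[
0=([F_0,u],\phi)-([F_0,\phi],u)=\int_{\Gamma_1}
(\partial_\tau\partial_yF_0,-\partial_\tau\partial_xF_0)\cdot
(\phi\nabla u-u\nabla\phi)\quad\text{for all }u,\phi\in V.
\]
Then $\nabla F_0$ is constant along each closed curve in $\Gamma_1$. Being
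normal to that curve, it vanishes there.
\end{remark}

By Theorem \ref{t:wp}(a) the source $f:V\to L_2(\Omega)$ is locally Lipschitz,
but it is not compact. For two solutions $u,w$ the term
$(f(u)-f(w),u_t-w_t)$ is therefore of the same order as the energy of $u-w$. For
damping supported everywhere, Khanmamedov \cite{Kh06} obtained a compact
attractor by showing that the time integral of this term vanishes in an iterated
limit. Smoothness and finite dimensionality call for a quantitative bound, the
quasistability estimate of Chueshov and Lasiecka \cite{CL07,CL08,CL10}; see also
\cite{Kh07}.

Damping in a collar was treated in \cite{GLW}. There the equation is localized
by two cut-off functions, and each localized equation has its own multiplier and
commutator. For quasistability the critical term is split, by the algebra of the
bracket, into a time derivative and a remainder linear in the velocities.
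Trajectories are shown to be smooth near $t=-\infty$, where they approach the
equilibria, and smoothness is propagated forward. Uniform bounds then come from a
finite net of smooth velocities and from bracket estimates in Sobolev spaces of
fractional order.

The shortest route known to us keeps only the last of these stages, and so
avoids the equilibria and backward smoothness. It is followed in \cite{CLW} for
a plate with delay; see also \cite{GL,HLW}. It still needs the splitting, the
net and the fractional estimates. The proof below needs none of the three.

\subsection{Statement of Results}

The hypotheses are those of \cite{GLW}.

\begin{assumption}\label{as}
\emph{(a)} $d\ge\alpha_0>0$ in a collar
$\omega=\{\mathbf x\in\Omega:\dist(\mathbf x,\Gamma)<\delta_0\}$, where
$\delta_0>0$.

\emph{(b)} There are $m,M>0$ and $r\ge1$ such that $m\le g'(s)\le M|s|^r$ for
$|s|\ge1$.
\end{assumption}

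The system has the unique continuation property \emph{UC} if for each solution
there is $T>0$ such that $u_t=0$ a.e.\ in $\supp d\times(0,T)$ implies $u_t=0$
a.e.\ in $\Omega\times(0,T)$.

\begin{theorem}\label{t:1}
Let Assumption \ref{as} hold, with any of the boundary conditions (C), (H), (F).
For every $R>0$ there is a compact invariant set $\bA_R\subset\cH$ which
attracts the ball $\{|U|\le R\}$. Under UC one set $\bA$ serves for all $R$, so
that $\bA$ is a compact global attractor.
\end{theorem}

\begin{theorem}\label{t:2}
Suppose, besides Assumption \ref{as}, that for some $m,M>0$ and $\gamma<1$
\begin{equation}\label{g2}
m\le g'(s)\le M(1+sg(s))^\gamma,\qquad s\in\R .
\end{equation}
Let $\bK$ be any compact invariant set, for instance $\bA_R$ or $\bA$. Then

\emph{(a)} $\bK$ is a bounded subset of $H^4(\Omega)\times H^2(\Omega)$;

\emph{(b)} $\bK$ has finite fractal dimension in $\cH$.
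\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{GLW} (numbered as in the
arXiv version). Theorem \ref{t:2} does not require UC; results of this kind for
local attractors appear already in \cite{GL}. Our contribution is the proof,
which is simpler in three respects.

(a) One multiplier is applied directly to the variational equation. It is a
multiple of the solution near $\Gamma$, so a single computation covers the three
boundary conditions.

(b) For compactness, the velocity in the collar is controlled by the dissipation
of each solution separately. The iterated limit is then computed from the
relation $f=-\Pi'$ alone.

(c) For quasistability we write $f(u)-f(w)=J(t)z$ with $z=u-w$. The operator
$J(t)$ is an average of Hessians, hence symmetric, and so
\begin{equation}\label{freeze}
(J(t)z,z_t)=\big((J(t)-J(0))z,z_t\big)+\frac12\frac{d}{dt}(J(0)z,z).
\end{equation}
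On a compact invariant set $J(t)-J(0)$ is uniformly small for small $t$, while
$(J(0)z,z)$ is of lower order. This identity replaces the whole analysis of the
critical term.

\section{Tools from Dynamical Systems}

A set $\bK$ is \emph{invariant} if $S_t\bK=\bK$ for all $t\ge0$. It
\emph{attracts} $\cB$ if $\sup_{U\in\cB}\dist(S_tU,\bK)\to0$ as $t\to\infty$.
Its \emph{fractal dimension} is
$\limsup_{\delta\to0}\log n(\delta)/\log(1/\delta)$, where $n(\delta)$ is the
least number of sets of diameter at most $\delta$ needed to cover it. The first
tool is the basic property of limit sets \cite{Lad}.

\begin{lemma}\label{l:omega}
Let $\cB\subset\cH$ be nonempty and bounded, and suppose that $\{S_{t_n}U_n\}$
is precompact whenever $U_n\in\cB$ and $t_n\to\infty$. Then the set
$\Lambda(\cB)$ of all limit points of such sequences is compact and invariant,
attracts $\cB$, and contains every invariant subset of $\cB$.
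\end{lemma}

The second is the covering argument behind the method of short trajectories
\cite{MP} and the theory of quasistable systems \cite{CL08}.

\begin{lemma}\label{l:dim}
Let $S$ map a bounded set $\bK\subset\cH$ onto itself, let $Y\subset Z$ be a
compact embedding of Banach spaces, and let $P:\bK\to Y$. Suppose that there are
$\eta\in(0,1)$ and $C>0$ such that for all $U,W\in\bK$
\[
\|PU-PW\|_Y\le C|U-W|,\qquad |SU-SW|\le\eta|U-W|+C\|PU-PW\|_Z .
\]
Then $\bK$ has finite fractal dimension.
\end{lemma}

\begin{proof}
By compactness and scaling there is an integer $k$ such that, for every
$\delta>0$, any ball of radius $C\delta$ in $Y$ is a union of $k$ sets of
diameter at most $(1-\eta)\delta/(2C)$ in $Z$. If $\cB\subset\bK$ has diameter at
most $\delta$, then $P\cB$ lies in such a ball. Hence $S\cB$ is a union of $k$
subsets of $\bK$ of diameter at most $\frac{1+\eta}2\delta$. By induction
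$\bK=S^j\bK$ is a union of $k^j$ sets of diameter at most
$(\frac{1+\eta}2)^j\operatorname{diam}\bK$, so its dimension is at most
$\log k/\log\frac2{1+\eta}$.
\end{proof}

\subsection{Approach and Outline}

Section \ref{s:3} proves two inequalities for the difference of solutions. Used
on a long time interval they give Theorem \ref{t:1}. Used on a short one,
together with \eqref{freeze}, they give the quasistability estimate of Section
\ref{s:4}. Section \ref{s:5} deduces Theorem \ref{t:2}.

Several ideas are borrowed. Our multiplier is a sum of the flux and
equipartition multipliers, which are classical in control theory \cite{Lions}
and are used separately in \cite{GLW}. It is also classical that plates are
observable in arbitrarily short time \cite{Lions}; their infinite speed of
propagation was exploited for attractors in \cite{CL04}. The iterated limit is
Khanmamedov's \cite{Kh06}, and \cite{CL08} treats abstract potential sources.
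The passage from quasistability to smoothness by time shifts is from
\cite{CL08,CL10}. Finally, replacing a coefficient that is merely continuous in
time by a more regular one is an old device in hyperbolic energy estimates
\cite{CDS}. We have not seen it used to prove quasistability.

\section{Asymptotic Compactness}\label{s:3}

We first record all that will be needed about the source.

\begin{lemma}\label{l:f}
Let $u,w,u^n$ range over a ball of $V$.

\emph{(a)} $f(u)-f(w)=J(u,w)(u-w)$, where $J(u,w)\in\mathcal L(V,L_2(\Omega))$
is bounded and Lipschitz as a function of $(u,w)\in V\times V$, and
$(J\phi,\psi)=(\phi,J\psi)$ for $\phi,\psi\in V$.

\emph{(b)} If $u^n\to u$ in $L_2(\Omega)$, then $\Pi(u^n)\to\Pi(u)$ and
$f(u^n)\rightharpoonup f(u)$ weakly in $L_2(\Omega)$.

\emph{(c)} If $t\mapsto u(t)$ is Lipschitz in $L_2(\Omega)$, then $\Pi(u(t))$ is
Lipschitz, with derivative $-(f(u),u_t)$ a.e.
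\end{lemma}

\begin{proof}
By Theorem \ref{t:wp}(a), and since $F_0\in W^{2,\infty}(\Omega)$, the map
$f:V\to L_2(\Omega)$ is a continuous cubic polynomial. Its derivative is
symmetric because $f=-\Pi'$. So (a) holds with
$J=\int_0^1f'(w+\xi(u-w))\,d\xi$.

The sequence $f(u^n)$ is bounded in $L_2(\Omega)$, and
$(f(u^n)-f(u),\phi)=(u^n-u,J(u^n,u)\phi)\to0$ for $\phi\in V$. This gives the
weak convergence. The formula
\[
\Pi(w)-\Pi(u)=-\int_0^1\big(f(u+\xi(w-u)),w-u\big)\,d\xi
\]
shows that $|\Pi(w)-\Pi(u)|\le C\|w-u\|$, which completes (b). For (c), apply it
to $u(t)$ and $u(t+\sigma)$, divide by $\sigma$ and let $\sigma\to0$. In the
inner product the first factor converges weakly by (b), and for a.e.\ $t$ the
second converges strongly to $u_t(t)$.
\end{proof}

Fix $\kappa$ and $q\in[2,\infty)$, and let $u,w$ be strong solutions with data
in $\cW_\kappa$. Constants may depend on $\kappa$ and $q$, but \emph{not on the
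solutions or on the length $T$ of the time interval}. By Lemma \ref{l:energy}
and \eqref{ident}, both solutions stay in the bounded set $\cW_\kappa$ and
\begin{equation}\label{diss}
\int_0^\infty(D_u+D_w)\le C .
\end{equation}
Put $z=u-w$, $J(t)=J(u(t),w(t))$ and $\cG=d\,(g(u_t)-g(w_t))$. Then for a.e.\ $t$
\begin{equation}\label{diff}
(z_{tt},\phi)+a(z,\phi)+\beta\int_\Gamma(u^3-w^3)\phi+(\cG,\phi)=(Jz,\phi),
\qquad\phi\in V.
\end{equation}
We write
\[
E(t)=|(z(t),z_t(t))|^2,\qquad D=(\cG,z_t)\ge0,\qquad
N=\max_{[0,T]}E^{1/2},\qquad\ell=\max_{[0,T]}\|z\|_{W^{1,q}(\Omega)} .
\]
Thus $\ell\le CN$ and $N\le C$. The quantity $\ell$ is of lower order: since
$H^2(\Omega)\subset W^{1,q}(\Omega)$ compactly,
\begin{equation}\label{interp}
\ell\le\epsilon N+C_\epsilon\max_{[0,T]}\|z\|\qquad\text{for every }\epsilon>0.
\end{equation}

\subsection{The Multiplier}

Let $\omega'=\{\mathbf x\in\Omega:\dist(\mathbf x,\Gamma)\le\delta_0/2\}$. Choose
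a vector field $h\in C_0^\infty(\Omega;\R^2)$ with $h(\mathbf x)=\mathbf x$
outside $\omega'$. Choose $\lambda\in C^\infty(\overline\Omega)$ with
$\lambda\ge0$, $\lambda=1$ in $\omega'$ and $\lambda=0$ outside $\omega$. The
multiplier is
\[
Lz=h\cdot\nabla z+K\lambda z,
\]
with a constant $K>1$ fixed in the next proof. Since $z\in H^4(\Omega)$ and
$Lz=Kz$ near $\Gamma$, we have $Lz\in V$.

\begin{lemma}[Energy recovery]\label{l:rec}
For $0\le s\le t\le T$,
\begin{equation}\label{rec}
\int_s^tE\le C\int_s^t\!\int_\omega z_t^2+\int_s^t|(\cG,Lz)|+C(1+T)N\ell .
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=Lz$ in \eqref{diff}. As $\frac12\dv h-K\lambda=1$ outside $\omega$,
\[
(z_{tt},Lz)=\frac d{dt}(z_t,Lz)+\int_\Omega\big(\tfrac12\dv h-K\lambda\big)z_t^2
\ge\frac d{dt}(z_t,Lz)+\|z_t\|^2-C\int_\omega z_t^2 .
\]
Next, the Leibniz rule gives
\[
\nabla^2(Lz)=(h\cdot\nabla+K\lambda)\nabla^2z+X+O(|z|+|\nabla z|),\qquad
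X_{ij}=\sum_k(\partial_ih_k\,\partial_{jk}z+\partial_jh_k\,\partial_{ik}z).
\]
Put $e=\langle\nabla^2z,\nabla^2z\rangle$ and integrate
$\frac12h\cdot\nabla e$ by parts. We obtain
\[
a(z,Lz)\ge\int_\Omega\rho+K\mu_1\int_\Gamma z^2-C\|z\|_2\|z\|_1,\qquad
\rho=\big(K\lambda-\tfrac12\dv h\big)e+\langle\nabla^2z,X\rangle .
\]
Outside $\omega'$ we have $\dv h=2$ and $X=2\nabla^2z$, so
$\rho=(K\lambda+1)e\ge e$. In $\omega'$, the Cauchy--Schwarz inequality for
$\langle\cdot,\cdot\rangle$ gives, with $C_h$ independent of $K$,
\[
\rho\ge Ke-C_he^{1/2}|\nabla^2z|\ge e-\frac{C_h^2}{4(K-1)}|\nabla^2z|^2 .
\]
By \eqref{coerc} we can fix $K$ so large that
$\int_\Omega\rho\ge\frac12\int_\Omega e$. Then
$a(z,Lz)\ge\frac12a(z,z)-CN\ell$.

The boundary term in \eqref{diff} is $\beta K\int_\Gamma(u^3-w^3)z\ge0$. Each of
$|(Jz,Lz)|$, $|(z_t,Lz)|$ and $\|z\|^2$ is at most $CN\ell$. Integration over
$(s,t)$ now gives \eqref{rec}.
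\end{proof}

\subsection{Energy Estimate for the Difference}

\begin{lemma}\label{l:en}
For $0\le s\le t\le T$,
\begin{equation}\label{en}
E(t)+\int_s^tD\le E(s)+\int_s^t(Jz,z_t)+C(1+T)N\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=u^3-w^3$. The choice $\phi=z_t$ in \eqref{diff} gives
\[
E'+D=(Jz,z_t)+(z,z_t)-\beta\int_\Gamma\psi z_t,
\]
and $|(z,z_t)|\le CN\ell$. For the last term, present only in case (F), extend
$\nu$ to a smooth field on $\overline\Omega$. By the divergence theorem,
\[
\int_\Gamma\psi z_t=(\dv(\psi\nu),z_t)-(\psi_t,\nu\cdot\nabla z)
+\frac d{dt}(\psi,\nu\cdot\nabla z).
\]
Since $\psi=(u^2+uw+w^2)z$ and $\psi_t=3u^2z_t+3(u+w)w_tz$, the embeddings
$H^2\subset L_\infty$ and $H^1\subset L_4$ give $\|\psi\|_1\le C\ell$ and
$\|\psi_t\|\le CN$. So each of the three inner products on the right is bounded
by $CN\ell$. Integrate over $(s,t)$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{t:1}}

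\begin{proposition}\label{p:ac}
If $\{U_n\}$ is bounded in $\cH$ and $t_n\to\infty$, then $\{S_{t_n}U_n\}$ is
precompact.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, the points $S_{t_n}U_n$ are at
mutual distances at least $2\delta>0$. Moving each $U_n$ slightly, we may assume
that these distances are at least $\delta$ and that the $U_n$ generate strong
solutions in one set $\cW_\kappa$. Fix $T>0$, and for $t_n\ge T$ let $u^n$ be
the solution with data $S_{t_n-T}U_n$. We use the two lemmas with $q=r+2$,
$u=u^n$ and $w=u^j$, where $n\ne j$. Thus $E(T)\ge\delta^2$.

\emph{Step 1: the damping.} Assumption \ref{as}(b) and the strict monotonicity
of $g$ imply that, for all $s\in\R$ and $\epsilon>0$,
\[
s^2\le\epsilon+C_\epsilon\,sg(s),\qquad
|g(s)|^{q'}\le C(1+sg(s)),\quad\text{where }q'=1+\tfrac1{r+1}.
\]
The first inequality and \eqref{diss} give
$\int_0^T\!\int_\omega z_t^2\le C\epsilon T+C_\epsilon$. The second and
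H\"older's inequality give $|(\cG,Lz)|\le C(1+D_u+D_w)\ell$. So by \eqref{rec}
and \eqref{diss},
\[
\int_0^TE\le C\epsilon T+C_\epsilon+C(1+T)\ell .
\]
Now take $t=T$ in \eqref{en}, drop $D$ and integrate over $s\in(0,T)$:
\begin{equation}\label{ac}
\delta^2T\le C\epsilon T+C_\epsilon+C(1+T)^2\ell
+\int_0^Tt\,\big(f(u^n)-f(u^j),u^n_t-u^j_t\big)\,dt .
\end{equation}

\emph{Step 2: the source.} The functions $u^n$ are bounded in $V$ and uniformly
Lipschitz in $L_2(\Omega)$. By the Arzel\`a--Ascoli theorem a subsequence
converges in $C([0,T];L_2(\Omega))$ to a function $\bar u$ of the same class,
and $u^n_t\rightharpoonup\bar u_t$ weakly in $L_2(\Omega\times(0,T))$. By
\eqref{interp}, $\ell\to0$ as $n,j\to\infty$. For $y,\tilde y$ in this class put
\[
I(y,\tilde y)=\int_0^Tt\,(f(y),\tilde y_t)\,dt,\qquad\text{so that}\qquad
I(y,y)=\int_0^T\Pi(y)\,dt-T\,\Pi(y(T))
\]
by Lemma \ref{l:f}(c). The weak convergence of $u^n_t$, Lemma \ref{l:f}(b) and
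dominated convergence give, for fixed $y$,
\[
I(y,u^n)\to I(y,\bar u),\qquad I(u^n,y)\to I(\bar u,y),\qquad
I(u^n,u^n)\to I(\bar u,\bar u).
\]
The integral in \eqref{ac} equals
$I(u^n,u^n)-I(u^n,u^j)-I(u^j,u^n)+I(u^j,u^j)$. It therefore tends to zero if
first $j\to\infty$ and then $n\to\infty$. We are left with
$\delta^2\le C\epsilon+C_\epsilon/T$, which is false when $\epsilon$ is small
and $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Proposition \ref{p:ac} and Lemma \ref{l:omega}, the first assertion holds
with $\bA_R=\Lambda(\{|U|\le R\})$.

Assume UC. Let $U$ maximize $\cE$ on $\bA_R$, choose $U_j\in\bA_R$ with
$S_jU_j=U$, and let $U_*$ be a limit point of $\{U_j\}$. The energy does not
increase, so $\cE(S_tU_j)=\cE(U)$ for $t\le j$. Hence $\cE(S_tU_*)=\cE(U)$ for
all $t\ge0$. By \eqref{ident}, the solution $u$ starting at $U_*$ has $u_t=0$
a.e.\ where $d>0$. The continuous function $u(t)-u(0)$ then vanishes on
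$\supp d$ for every $t$, and UC shows that $U_*$ is an equilibrium.

Thus $\bA_R\subset\cW_{\kappa_0}$, where $\kappa_0=\sup_{\mathscr N}\cE$ is
finite by Lemma \ref{l:energy}. By Lemma \ref{l:omega} the compact invariant set
$\bA=\Lambda(\cW_{\kappa_0})$ contains every $\bA_R$, and so attracts every ball.
\end{proof}

\section{Quasistability Estimate}\label{s:4}

\begin{lemma}\label{l:Q}
Under the hypotheses of Theorem \ref{t:2} there are $T>0$, $\eta\in(0,1)$ and
$C_*>0$ such that any two solutions $u,w$ with data $U,W\in\bK$ satisfy
\begin{align}
\max_{t\in[0,T]}|S_tU-S_tW|&\le C_*|U-W|,\label{lip}\\
|S_TU-S_TW|&\le\eta|U-W|+C_*\max_{[0,T]}\|u-w\| .\label{quasi}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Take $q=2/(1-\gamma)$, $\kappa>\max_\bK\cE$ and
$T\le1$. Until the last step, $u$ and $w$ are strong solutions in $\cW_\kappa$,
and we keep the notation of Section \ref{s:3}.

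\emph{Step 1: the damping.} By \eqref{g2} and the mean value theorem,
$\cG=dkz_t$ with
\[
m\le k\le M\big(1+u_tg(u_t)+w_tg(w_t)\big)^\gamma .
\]
Hence $\alpha_0m\int_\omega z_t^2\le D$, and by H\"older's inequality
\[
|(\cG,Lz)|\le\int_\Omega dkz_t^2+\int_\Omega dk|Lz|^2
\le D+\|dk\|_{L_{1/\gamma}}\|Lz\|_{L_q}^2\le D+C(1+D_u+D_w)\ell^2 .
\]
Inserting this in \eqref{rec} and using \eqref{diss}, we find $c>0$,
\emph{independent of $T$}, such that
\begin{equation}\label{obs}
2c\int_s^tE\le\int_s^tD+CN\ell,\qquad0\le s\le t\le T.
\end{equation}

\emph{Step 2: the source.} By Lemma \ref{l:f}(a) there is $\epsilon_0>0$,
independent of $T$, such that the condition
\begin{equation}\label{osc}
\max_{t\in[0,T]}\big(\|u(t)-u(0)\|_2+\|w(t)-w(0)\|_2\big)<\epsilon_0
\end{equation}
implies $|((J(t)-J(0))z,z_t)|\le cE$ on $[0,T]$. Assume \eqref{osc}. Since
$|(J(0)z,z)|\le CN\ell$, the identity \eqref{freeze} gives
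\[
\int_s^t(Jz,z_t)\le c\int_s^tE+CN\ell .
\]
Combining this with \eqref{en} and \eqref{obs}, we obtain
\begin{equation}\label{key}
E(t)+c\int_s^tE\le E(s)+CN\ell,\qquad0\le s\le t\le T.
\end{equation}

\emph{Step 3: the two estimates.} Put $\ell_0=\max_{[0,T]}\|z\|$. By
\eqref{interp}, $CN\ell\le\epsilon N^2+C_\epsilon\ell_0^2$ for every
$\epsilon>0$. So \eqref{key} with $s=0$ yields $N^2\le2E(0)+C\ell_0^2$. Also
$\ell_0\le\sqrt2\,(E(0)^{1/2}+TN)$. For all sufficiently small $T$ it follows
that $N^2\le CE(0)$, which is \eqref{lip}.

Next, \eqref{key} with $t=T$ gives $E(s)\ge E(T)-CN\ell$ for all $s$. Use this
under the integral in \eqref{key}, taken over $(0,T)$:
\[
(1+cT)E(T)\le E(0)+CN\ell\le(1+C\epsilon)E(0)+C_\epsilon\ell_0^2 .
\]
With $C\epsilon=cT/2$ this gives \eqref{quasi}, where
$\eta^2=(1+cT/2)/(1+cT)$ and $C_*$ depends on $T$.

\emph{Step 4: choice of $T$.} The map $(t,U)\mapsto S_tU$ is uniformly
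continuous on the compact set $[0,1]\times\bK$. So we can fix $T$, as small as
Step 3 requires, for which \eqref{osc} holds for all data in $\bK$. Given
$U,W\in\bK$, approximate them by data of strong solutions. Close enough
approximations lie in $\cW_\kappa$ and satisfy \eqref{osc}, hence \eqref{lip}
and \eqref{quasi}. Both inequalities pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:5}

\subsection{Part (a): Regularity}

By invariance, each point of $\bK$ lies on a trajectory $U(t)=(u(t),u_t(t))$,
$t\in\R$, contained in $\bK$. Since $\bK$ is bounded,
$\|u(t+\sigma)-u(t)\|\le C|\sigma|$. Apply \eqref{quasi} to $U(t+\sigma)$ and
$U(t)$, and take the supremum over $t\in\R$, which is finite. This gives
\[
(1-\eta)\sup_{t\in\R}|U(t+\sigma)-U(t)|\le C|\sigma| .
\]
So $U$ is Lipschitz in $\cH$, and $\|u_t\|_2+\|u_{tt}\|\le C$ for a.e.\ $t$,
with $C$ depending only on $\bK$. In particular $g(u_t)$ is bounded in
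$L_\infty(\Omega)$. By \eqref{var}, for a.e.\ $t$,
\[
a(u,\phi)=(F,\phi)+\int_\Gamma G\phi\quad(\phi\in V),\qquad
F=f(u)-dg(u_t)-u_{tt},\quad G=-\beta u^3 .
\]
The regularity theorem for this linear elliptic problem \cite{LM} states that
$\|u\|_4\le C(\|F\|+\|G\|_{H^{1/2}(\Gamma)}+\|u\|)$, and the right side is
bounded. Thus $U(t)$ lies in a fixed closed ball of
$H^4(\Omega)\times H^2(\Omega)$ for a.e.\ $t$. This ball is closed in
$H^2(\Omega)\times L_2(\Omega)$ and $U$ is continuous, so the same holds for
every $t$. \qed

\subsection{Part (b): Finite Dimensionality}

Let $Y=C([0,T];V)\cap C^1([0,T];L_2(\Omega))$ and $Z=C([0,T];L_2(\Omega))$. The
embedding $Y\subset Z$ is compact by the Arzel\`a--Ascoli theorem. Let $S=S_T$,
and let $PU=u|_{[0,T]}$, where $u$ is the solution with data $U\in\bK$. Then
\eqref{lip} and \eqref{quasi} are the hypotheses of Lemma \ref{l:dim}, so $\bK$
has finite fractal dimension. \qed

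\end{document}
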